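# Buoyancy Modes and the Dipole Spectrum of a Two-Species Fermion Mixture Beyond the Rigid-Cloud Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipole oscillations probe the friction between two trapped atomic species. They are usually analyzed with a model of two rigid clouds, which at strong friction predicts one locked oscillation and two exponential damping modes. Here we derive the strong-friction limit from the linearized Boltzmann equation with Pauli blocking, without an ansatz for the distribution function, for arbitrary masses, atom numbers, and temperature. We show that the two mass centers lock if and only if the density profiles are proportional. Otherwise the friction saturates, the locked oscillation acquires a frequency spread, and the slow damping mode loses weight to oscillations driven by buoyancy. We obtain the remaining weight in closed form. It is about 0.65 for a thermal $^{161}$Dy-$^{40}$K mixture, and it vanishes as $T^2$ in a degenerate mixture with unequal cloud radii. For weakly mismatched thermal clouds we determine the frequencies and amplitudes of all additional lines. We finally show that the fast damping is not exponential, which affects the extraction of the friction coefficient.

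## I. Introduction

Mixtures of two fermionic species combine tunable interactions with mass imbalance, and their collective motion gives direct access to transport properties. The simplest such motion is the dipole oscillation. Since the early work on spin mixtures [1], it has been described by treating each component as a rigid cloud coupled to the other by friction [2–5]. At strong friction this model yields a locked oscillation, a fast damping mode, and a slow damping mode [5]. Ye *et al.* [6] observed all three in a resonant $^{161}$Dy-$^{40}$K mixture and used the fast mode to determine a microscopic friction coefficient. They also reported that the slow damping rate depended on the detection method and on the fit window.

The rigid ansatz is known to be approximate. For balanced spin mixtures, Refs. [7,8] showed that the relative velocity is not uniform across the cloud. This changes the rate of the slow relaxation, which nevertheless remains diffusive.

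Two different species bring a further ingredient, because their composition varies with position. A stratified fluid supports internal waves, whose restoring force is buoyancy. Such waves are known for trapped single-species gases [9,10], where Kohn's theorem decouples them from the center of mass. They are also known for neutron stars, where composition gradients produce them [11]. To our knowledge, their role in the dipole spectrum of a trapped mixture has not been determined.

Here we replace the rigid ansatz by the full linearized Boltzmann equation (Sec. II) and take its strong-friction limit rigorously, using standard projection and semigroup methods [12–14]. We find that all three modes of the rigid model change at leading order (Sec. III). Our central result, Eq. (22), is the exact weight of the slow mode. We then identify the oscillations that carry the missing weight, and show that they take over completely in the degenerate regime (Sec. IV). Section V applies the results to the Dy-K system. Proofs are given in the Appendices.

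## II. Kinetic theory of the dipole modes

### A. Model

We consider species $i=1,2$ with atomic masses $m_i$ and atom numbers $N_i$, at temperature $T>0$ ($k_B=1$). The two potentials have a common shape, as in an optical trap:

$$V_i=k_iU,\qquad k_i=m_i\omega_i^2,\qquad U=\tfrac12(\lambda_x^2x^2+y^2+\lambda_z^2z^2).\tag{1}$$

The motion is excited along $y$. The equilibrium distributions $f_i$ are Fermi functions of $\varepsilon_i+V_i-\mu_i$, with $\varepsilon_i=p^2/2m_i$. We denote the densities by $n_i$, the mass densities by $\rho_i$ (total $\rho$), the total pressure by $P$, and the susceptibilities by $\chi_i=\partial n_i/\partial\mu_i$.

We write a perturbation as $\delta f_i=h_i\phi_i$, with $h_i=f_i(1-f_i)/T$, and define

$$(\phi,\psi)_{\mathbf r}=\sum_i\int\frac{d^3p}{(2\pi\hbar)^3}\,h_i\phi_i^*\psi_i,\qquad \langle\phi,\psi\rangle=\int d^3r\,(\phi,\psi)_{\mathbf r}.\tag{2}$$

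The linearized Boltzmann equation reads

$$\partial_t\phi=-(L+\beta C)\phi,\qquad L=\frac{\mathbf p}{m_i}\cdot\nabla_{\mathbf r}-k_i\nabla U\cdot\nabla_{\mathbf p}.\tag{3}$$

The streaming operator $L$ is skew-adjoint. Interspecies collisions enter through

$$\beta\langle\phi,C\phi\rangle=\frac1{2T}\int d^3r\,\frac{d^3p_1d^3p_2}{(2\pi\hbar)^6}\frac{d\Omega}{4\pi}\,g\sigma\,f_1f_2(1-f_1')(1-f_2')\,|\phi_1+\phi_2-\phi_1'-\phi_2'|^2 .\tag{4}$$

Here $g$ is the relative speed and primes denote outgoing momenta. The cross section is $\sigma=4\pi a^2/[1+(m_rga/\hbar)^2]$, with $m_r$ the reduced atomic mass, and $a=\infty$ is allowed. The number $\beta$ is fixed by the normalization of $C$ given below.

As in the strong-friction formulas of Ref. [6], the mean field is omitted. All proofs also hold for Maxwell-Boltzmann statistics, which we call the thermal regime.

### B. Dipole modes

Let $M_i=m_iN_i$ and $K_i=k_iN_i$. We write $M$ and $K$ for their sums, and set $M_r=M_1M_2/M$ and $K_r=K_1K_2/K$. Rigid motion is described by four orthonormal states, whose two entries refer to the two species:

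$$\mathsf c=\frac{p_y\,(1,1)}{\sqrt M},\quad \mathsf e=\frac{y\,(k_1,k_2)}{\sqrt K},\quad \mathsf u=\sqrt{M_r}\,p_y\Big(\frac1{M_1},-\frac1{M_2}\Big),\quad \mathsf d=\sqrt{K_r}\,y\Big(\frac1{N_1},-\frac1{N_2}\Big).\tag{5}$$

They represent a common velocity, a common displacement, a relative velocity, and a relative displacement. In terms of the mass centers $y_i$, we have $\langle\mathsf d,\phi\rangle=\sqrt{K_r}(y_1-y_2)$ and $\langle\mathsf u,\phi\rangle=\sqrt{M_r}(\dot y_1-\dot y_2)$. Differentiation gives

$$L\mathsf c=-\omega_c\mathsf e,\quad L\mathsf e=\omega_c\mathsf c+\omega_m\mathsf u,\quad L\mathsf u=-\omega_m\mathsf e-\omega_s\mathsf d,\quad L\mathsf d=\omega_s\mathsf u,\tag{6}$$

where

$$\omega_c^2=K/M,\qquad \omega_s=\omega_1\omega_2/\omega_c,\qquad \omega_m=(\omega_1^2-\omega_2^2)\sqrt{M_r/K}.\tag{7}$$

The operator $C$ annihilates $\mathsf c$, $\mathsf e$, and $\mathsf d$. We normalize it by $\langle\mathsf u,C\mathsf u\rangle=1$, so that $\beta$ is the friction parameter of Ref. [6].

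The rigid model is the truncation of Eq. (3) to these four states. For large $\beta$ it predicts an oscillation at $\omega_c$ and the damping rates

$$\Gamma_c=\omega_m^2/2\beta,\qquad\Gamma_{\rm slow}=\omega_s^2/\beta,\qquad\Gamma_{\rm fast}=\beta.\tag{8}$$

Its slow mode is the state $\mathsf d$, and its fast mode is $\mathsf u$.

The truncation can be avoided at any interaction strength (App. A). For rigid initial states, the Laplace-transformed rigid equations become exact when $\beta$ is replaced by a single friction function $B(s)$. In particular, for $\operatorname{Re}s>0$,

$$\langle\mathsf u,(s+L+\beta C)^{-1}\mathsf u\rangle=\Big[s+B(s)+\frac{\omega_s^2}{s}+\frac{\omega_m^2s}{s^2+\omega_c^2}\Big]^{-1},\tag{9}$$

$$|B(s)|^2\le\beta\operatorname{Re}B(s).\tag{10}$$

At fixed $s$ and weak friction, $B=\beta+O(\beta^2)$, so the rigid model is correct to first order. Equation (10) shows that it never underestimates the magnitude of the friction.

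### C. Limit of strong friction

We now let $\beta\to\infty$ with $L$ and $C$ fixed. Up to a choice of units, this amounts to opening the trap at fixed $T$, $\mu_i$, and $a$. The ratio $\beta/\omega_i$ then grows as $N^{1/3}$, where $N=N_1+N_2$.

The null space of $C$ consists of the local equilibria

$$\phi_i=\alpha_i(\mathbf r)+\theta(\mathbf r)\,\varepsilon_i+\mathbf p\cdot\mathbf v(\mathbf r).\tag{11}$$

Let $\Pi$ be the orthogonal projection onto them, and let $L_0=\Pi L\Pi$. In App. B we prove that $L_0$ is skew-adjoint and that, for every initial state and every $t>0$,

$$e^{-t(L+\beta C)}\phi\;\longrightarrow\;e^{-tL_0}\,\Pi\phi\tag{12}$$

in norm. With $H=k_1n_1+k_2n_2$, the limiting dynamics is that of a stratified ideal fluid:

$$\partial_t\delta n_i=-\nabla\cdot(n_i\mathbf v),\quad \rho\,\partial_t\mathbf v=-\nabla\delta P-\delta H\,\nabla U,\quad \partial_t\delta P=-\tfrac53P\,\nabla\cdot\mathbf v+H\,\mathbf v\cdot\nabla U.\tag{13}$$

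Both species share the velocity $\mathbf v$ at every point. Their mass centers can still move differently, because they average this field with different weights.

Indeed, $\Pi\mathsf u$ is a flow along $y$ with velocity $\sqrt{M_r}(\rho_1/M_1-\rho_2/M_2)/\rho$. Its squared norm is

$$w=M_r\int\frac{d^3r}{\rho}\Big(\frac{\rho_1}{M_1}-\frac{\rho_2}{M_2}\Big)^2=1-\frac1{M_r}\int d^3r\,\frac{\rho_1\rho_2}{\rho}.\tag{14}$$

This mismatch parameter vanishes if and only if the two profiles are proportional. Since $n_i\propto e^{-k_iU/T}$ in the wings, $w>0$ whenever $k_1\ne k_2$.

For $w>0$ we define the normalized spectral distribution $S$ of this flow, on $\omega\ge0$, by

$$\langle\Pi\mathsf u,e^{-tL_0}\Pi\mathsf u\rangle=w\int\cos\omega t\;dS(\omega).\tag{15}$$

Only cosines appear because $L_0$ changes sign under $\mathbf p\to-\mathbf p$. For real $s>0$, the left side of Eq. (9) then tends to the positive number $w\int s\,dS/(s^2+\omega^2)$. Hence the friction function saturates at a finite limit $B_\infty(s)$, and

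$$B_\infty(s)\simeq s\,(1-w)/w\qquad(s\to\infty).\tag{16}$$

Infinite friction therefore does not freeze the relative motion. At short times it only raises the reduced mass from $M_r$ to $M_r/w$.

## III. Spectrum at strong friction

### A. Crossover mode

After a common kick, the normalized total momentum evolves as $\langle\mathsf c,e^{-tL_0}\mathsf c\rangle=\int\cos\omega t\,dS_c(\omega)$. Equation (6) gives $L_0\mathsf c=-\omega_c\mathsf e$ and $(L_0^2+\omega_c^2)\mathsf c=-\omega_c\omega_m\Pi\mathsf u$. Taking norms, we obtain

$$\int\omega^2\,dS_c=\omega_c^2,\qquad \int(\omega^2-\omega_c^2)^2\,dS_c=w\,\frac{M_r}{M}\,(\omega_1^2-\omega_2^2)^2.\tag{17}$$

The locked frequency of the rigid model is thus exact as a root-mean-square value. The spectrum is a single line if and only if the profiles are proportional or $\omega_1=\omega_2$. In all other cases a spread remains at infinite friction.

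### B. Damping modes

#### 1. Fast damping

On the time scale $1/\beta$, streaming becomes negligible (App. B). The normalized relative velocity following the kick $\mathsf u$ tends to

$$F(\beta t)=\langle\mathsf u,e^{-\beta tC}\mathsf u\rangle .\tag{18}$$

This is a positive superposition of exponentials. Its initial decay rate is exactly $\beta$, and it levels off at $w$.

The microscopic friction coefficient $\gamma(\mathbf r)$ of Ref. [6] is given by $\beta(\mathsf u,C\mathsf u)_{\mathbf r}=\gamma n_1n_2/M_r$. The decaying part $(1-\Pi)\mathsf u$ has local squared norm $\rho_r/M_r$, with $\rho_r=\rho_1\rho_2/\rho$. Jensen's inequality, applied at each point, yields

$$F(\beta t)\ge w+\frac1{M_r}\int d^3r\,\rho_r\,e^{-t\gamma n_1n_2/\rho_r}.\tag{19}$$

We define the mean decay time $t_{\rm fast}=\int_0^\infty(F-w)\,dt/(1-w)$, which in the rigid model equals $1/\beta$. In the thermal regime $\gamma$ is uniform, and for $k_2>k_1$ the integrals can be carried out (App. E):

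$$\beta t_{\rm fast}\ge\frac{(M/M_1)^2}{(1-w)\,(1-k_1^2/k_2^2)^{3/2}}\;\frac{-\mathrm{Li}_{1/2}(-\zeta)}{\zeta},\qquad\zeta=\frac{\rho_2(0)}{\rho_1(0)}.\tag{20}$$

This bound holds for every scattering length.

#### 2. Slow damping

We prepare the slow mode of the rigid model and follow the normalized separation of the mass centers, $D_\beta(t)=\langle\mathsf d,e^{-t(L+\beta C)}\mathsf d\rangle$. The rigid model gives $e^{-\Gamma_{\rm slow}t}$, which tends to one at fixed $t$. The kinetic equation instead gives, by Eq. (12) and $L_0\mathsf d=\omega_s\Pi\mathsf u$,

$$D_\beta(t)\to D(t)=W+w\,\omega_s^2\int\frac{\cos\omega t}{\omega^2}\,dS(\omega).\tag{21}$$

The constant $W$ is the squared norm of the projection of $\mathsf d$ onto the static solutions of Eq. (13). It is the true weight of the slow mode. In App. C we show that

$$\boxed{\;W=\frac1{K_r}\int d^3r\;y^2\left[\frac1{b_1}+\frac1{b_2}+\frac{(\ell_1-\ell_2)^2}{\Theta}\right]^{-1}}\tag{22}$$

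with

$$b_i=k_i^2\chi_i,\qquad \ell_i=\frac{n_i}{k_i\chi_i}=-\Big(\frac{d\ln n_i}{dU}\Big)^{-1},\qquad \Theta=\frac53P-\sum_i\frac{n_i^2}{\chi_i}.\tag{23}$$

The $\ell_i$ are the scale heights of the two clouds. The quantity $\Theta$ equals $\frac49Tc_V$, where $c_V$ is the heat capacity per volume.

Equation (22) holds at all temperatures and depends neither on the cross section nor, at fixed mean trap frequencies, on the anisotropy. We have $W=1$ if and only if $L_0\mathsf d=0$, that is, if and only if the profiles are proportional. The remaining weight $1-W$ oscillates with mean squared frequency $w\omega_s^2/(1-W)$, which does not decrease with friction.

The missing weight does not return on the diffusive time scale. For any choice of $s=s(\beta)\to0$ we prove (App. C) that

$$\limsup_{\beta\to\infty}\;s\int_0^\infty e^{-st}D_\beta(t)\,dt\le W.\tag{24}$$

The rigid model gives $s/(s+\Gamma_{\rm slow})$ for this average, which is close to one when $\Gamma_{\rm slow}\ll s\ll\omega_c$.

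The physical reason is the following. The displacement $\mathsf d$ balances the total trap force, but not the local one. A static dipolar state requires $\delta P=0$ and $\delta H=0$ at every point, which leaves only one combination of the three fields $\delta n_1$, $\delta n_2$, $\delta T$. It is analogous to the density-compensated "spice" variations of oceanography [15]. Only this combination waits for diffusion. The rest of the displacement sets the fluid in motion.

## IV. Buoyancy modes

### A. Weak mismatch

The new oscillations can be found explicitly for a thermal mixture with small $\eta=k_2/k_1-1$. The masses and atom numbers are arbitrary. We take an axially symmetric trap, $\lambda_x=1$ and $\lambda_z=\lambda$, with radial excitation as in Ref. [6]. In App. D we show that

$$1-W=4\eta^2\,\frac{N_1N_2}{N^2}+o(\eta^2),\tag{25}$$

and that for $\eta\to0$ the distribution $S$ converges to at most three lines, given by

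$$\int\frac{dS(\omega)}{\xi-\omega^2/\omega_c^2}\to\frac{\xi^2-\frac{35}9\xi+\frac{16}9-\frac89\lambda^2(3\xi-10)}{(\xi-1)(\xi^2-5\xi+\frac23)-\frac23\lambda^2(4\xi^2-19\xi+5)}.\tag{26}$$

A pole at $\xi_j$ with residue $S_j$ is a line at $\omega=\sqrt{\xi_j}\,\omega_c$. It carries the share $3S_j/8\xi_j$ of the weight $1-W$. The right side of Eq. (26) equals $-8/3$ at $\xi=0$ for every $\lambda$, so the shares add up to one. Since Eq. (25) is derived separately from Eq. (22), this is also a check of that formula.

| Trap | Line | $\omega/\omega_c$ | Share of $1-W$ |
|---|---|---|---|
| Spherical, $\lambda=1$ | buoyancy | 0.496 | 97.5% |
| | sound | 2.33 | 2.5% |
| Elongated, $\lambda=1/4$ | buoyancy | 0.399 | 88% |
| | bending | 1.06 | 9% |
| | sound | 2.21 | 3% |

For the spherical trap, $\omega^2/\omega_c^2=(17\mp\sqrt{241})/6$. These are the $l=n=1$ frequencies found by Bruun and Clark [9] for a single species. In a mixture they become part of the dipole spectrum, with the internal wave taking nearly all of the weight.

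### B. Degenerate regime

At low temperature the heat capacity is small, and a temperature change can hardly compensate a change of composition. Let $R_i=(2E_{F,i}/k_i)^{1/2}$ be the Thomas-Fermi radii along $y$. Equation (22) then gives (App. E)

$$W=\frac{1+o(1)}{1+T_*^2/T^2},\qquad T_*^2=\frac{3K_r\,(R_1^2-R_2^2)^2}{4\pi^2J}.\tag{27}$$

Here $J=\int d^3r\,y^2(\chi_1+\chi_2)$, taken at $T=0$ over the region where the clouds overlap. Labeling the smaller and larger cloud by $<$ and $>$,

$$J=\frac{N_<}{k_<}+\frac{N_>}{k_>}\,\frac{32}{\pi}\int_0^{R_</R_>}q^4\sqrt{1-q^2}\,dq.\tag{28}$$

Equation (27) holds as $T\to0$, both for fixed radii and for $R_1^2-R_2^2\propto T$.

For unequal radii, the weight of the slow damping mode therefore vanishes as $T^2$. The entire relative displacement then belongs to nondissipative oscillations, with root-mean-square frequency $\sqrt w\,\omega_s$. The slow mode survives at $T\to0$ only for equal radii, which requires

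$$N_1/N_2=(m_1\omega_1/m_2\omega_2)^3.\tag{29}$$

The limit $\beta\to\infty$ is taken first here. The collision rate, although reduced by Pauli blocking, must remain large compared with the trap frequencies.

## V. Application to the Dy-K mixture

We take the parameters of the damping-mode measurements in Ref. [6], with $1=$ Dy and $2=$ K. They are $\omega_1/2\pi=59$ Hz, $\omega_2/2\pi=177$ Hz, and $N_1/N_2=4.5$. This gives $\eta=1.24$, $\zeta=0.185$, $\omega_c/2\pi=70$ Hz, and $\omega_s/2\pi=149$ Hz. The thermal expressions of App. E yield:

| Quantity at strong friction | Rigid model | Kinetic theory |
|---|---|---|
| Relative velocity left after fast damping, $w$ | 0 | 0.035 |
| Mean rate of fast damping, $1/t_{\rm fast}$ | $\beta$ | $\le0.70\,\beta$ |
| Standard deviation of $\omega^2$ after a common kick | 0 | $0.235\,\omega_c^2$ |
| Weight of the slow mode, $W$ | 1 | 0.65 |
| Rms frequency of the remaining weight | none | 47 Hz |

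These numbers are only indicative for the experiment. Its K cloud was moderately degenerate, and its ratio $\beta/\omega_2\approx5$ is not asymptotic, so viscosity will damp the buoyancy modes. Two comparisons are still useful.

First, the friction coefficient extracted from the fast mode was 25% below the thermal prediction, which Ref. [6] attributed to Pauli blocking. Equation (20) shows that nonexponential decay alone lowers the mean rate by a similar amount. How much of this enters an exponential fit depends on the fit window. The initial slope of the relative velocity is free of this effect.

Second, the buoyancy scale $\sqrt w\,\omega_s\approx175\ \mathrm s^{-1}$ is comparable to the measured slow rates of 130 and 190 s$^{-1}$. This suggests a cause for their dependence on the fit window, although we have not established it.

For colder samples, Eq. (29) gives $N_{\rm Dy}/N_{\rm K}\approx2.4$. Away from this ratio, Eq. (27) yields $T_*\approx0.06\,T_F^{\rm Dy}$ for the ratio 4.5, and $T_*\approx0.14\,T_F^{\rm Dy}$ for equal atom numbers.

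## VI. Conclusions and Outlook

We have derived the strong-friction dipole response of a trapped two-species mixture from the linearized Boltzmann equation. The locked motion and the undivided slow mode of the rigid model require proportional density profiles. Any mismatch makes the friction saturate and transfers weight from the slow mode to oscillations, in the amount given by Eq. (22). In a degenerate mixture with unequal radii this transfer becomes complete.

These results concern the normal phase without mean-field shifts or pair correlations. The counting of local fields and hydrostatic constraints is thermodynamic, so we expect the effect to persist for an interacting equation of state, but we have not proved this. The viscous widths of the buoyancy lines and the decay rates of the surviving slow component also remain to be calculated. Experimentally, larger clouds would make the buoyancy line accessible in the position difference of the two species.

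## Appendix A: Collision operator and friction function

*Boundedness.* We bound the square in Eq. (4) by four times the sum of the individual squares, and use the symmetry between incoming and outgoing momenta. We have $f_i\le Th_i(1+e^{\mu_i/T})$ and $g\sigma\le4\pi\hbar^2/m_r^2g$. The integral $\int d^3p\,f_j/g$ is bounded uniformly in position and in the velocity of the collision partner. Thus $C$ is bounded and nonnegative, and $L+\beta C$ generates a contraction semigroup.

*Null space.* If $C\phi=0$, then $\phi_1+\phi_2$ is invariant under rotations of the relative velocity at fixed total momentum. Write $\mathbf A_i=\nabla_{\mathbf p}\phi_i$ as a function of the atomic velocity $\mathbf v_i$. The invariance means

$$(\mathbf v_1-\mathbf v_2)\times[\mathbf A_1(\mathbf v_1)-\mathbf A_2(\mathbf v_2)]=0 .$$

This identity survives averaging over a common velocity shift, so we may assume smoothness. Let $\mathbf v_2\to\mathbf v_1$ along a direction $\mathbf n$. The leading order gives $\mathbf A_1=\mathbf A_2$, and the next order gives $\mathbf n\times(\mathbf n\cdot\nabla)\mathbf A_1=0$ for all $\mathbf n$. Hence $\nabla\mathbf A_1$ is a multiple of the identity. Equality of mixed derivatives makes the multiple constant, which gives Eq. (11).

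*Friction function.* We use the projection method of Ref. [12]. Let $Q$ project onto the complement of the states (5). By Eq. (6), $Q$ commutes with $L$. Since $C$ annihilates $\mathsf c$, $\mathsf e$, and $\mathsf d$, only $\mathsf u$ couples to this complement.

For $\operatorname{Re}s>0$, let $\psi=\mathsf u+Q\psi$ be the unique solution of $Q(s+L+\beta C)\psi=0$. Eliminating the complement replaces $\beta$ by $B(s)=\beta\langle\mathsf u,C\psi\rangle$. Solving the remaining four equations gives Eq. (9). The equation for $\psi$ also implies $Q\psi=O(\beta)$ at small $\beta$, and

$$B=\beta\langle\psi,C\psi\rangle+\langle Q\psi,(s+L)Q\psi\rangle .$$

Thus $\operatorname{Re}B\ge\beta\langle\psi,C\psi\rangle$. The Cauchy-Schwarz inequality gives $|B|^2\le\beta^2\langle\psi,C\psi\rangle$, and Eq. (10) follows.

## Appendix B: Strong-friction limit

Integration by parts gives

$$\int h_i\varepsilon_i=\tfrac32n_i,\qquad\int h_ip_y^2=\rho_i,\qquad\sum_i\int h_i\varepsilon_i^2=\tfrac{15}4P,\tag{B1}$$

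where the integrals run over $d^3p/(2\pi\hbar)^3$. Projecting $L$ onto the states (11) then yields Eq. (13).

We first define $L_0$ on the set $\mathcal D$ of local equilibria with smooth, compactly supported coefficients. Chernoff's theorem [13] states that a formally skew-adjoint first-order differential operator with smooth coefficients and bounded propagation speed on a complete manifold is essentially skew-adjoint on such functions. Here the speed is $(5P/3\rho)^{1/2}$, which is bounded. We denote the closure again by $L_0$. By duality, its domain contains every smooth local equilibrium $\phi$ for which $\phi$ and $\Pi L\phi$ have finite norm.

Fix $s>0$ and a state $j$, and let $\phi_\beta=(s+L+\beta C)^{-1}j$. Then

$$s\|\phi_\beta\|^2+\beta\langle\phi_\beta,C\phi_\beta\rangle=\operatorname{Re}\langle\phi_\beta,j\rangle.\tag{B2}$$

The family $\phi_\beta$ is therefore bounded, and each weak limit point $\phi$ obeys $C\phi=0$. Testing the equation against $\psi\in\mathcal D$ gives $s\langle\psi,\phi\rangle-\langle L_0\psi,\phi\rangle=\langle\psi,j\rangle$. By skew-adjointness, $\phi=(s+L_0)^{-1}\Pi j$. Equation (B2) further gives $\limsup s\|\phi_\beta\|^2\le\operatorname{Re}\langle\phi,j\rangle=s\|\phi\|^2$. Hence

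$$(s+L+\beta C)^{-1}j\to(s+L_0)^{-1}\Pi j\quad\text{in norm}.\tag{B3}$$

For contraction semigroups, convergence of the resolvents on the space of the limit semigroup implies convergence of the semigroups on that space, uniformly on bounded time intervals (Trotter-Kato theorem, in the form of Theorem 1.6.1 of Ref. [14]). This proves Eq. (12) when $\phi=\Pi\phi$.

Since $C$ is bounded and $e^{-\tau L/\beta}\to1$ strongly, the Dyson series gives $e^{-\tau(C+L/\beta)}\to e^{-\tau C}$ strongly. This proves Eq. (18). It also shows that the norm of $(1-\Pi)\phi$, evolved to time $\tau/\beta$, tends to $\|e^{-\tau C}(1-\Pi)\phi\|$. That norm is arbitrarily small for large $\tau$, and the evolved norm cannot grow afterwards. This completes the proof of Eq. (12).

## Appendix C: Weight of the slow mode

Let $\mathsf d_0$ be the projection of $\mathsf d$ onto the null space of $L_0$, so that $W=\|\mathsf d_0\|^2$. Like $\mathsf d$, it is even in $\mathbf p$ and odd in $y$.

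A local equilibrium that is even in $\mathbf p$ is static if and only if $\nabla\delta P+\delta H\,\nabla U=0$ in the sense of distributions. Then $\delta P$ is constant on each ellipsoid of fixed $U$. If it is also odd in $y$, it vanishes, and so does $\delta H$. These two conditions are local:

$$\delta P=(\varpi,\phi)_{\mathbf r}=0,\qquad\delta H=(k,\phi)_{\mathbf r}=0,$$

with $\varpi=\frac23(\varepsilon_1,\varepsilon_2)$ and $k=(k_1,k_2)$. We therefore obtain $\mathsf d_0$ by projecting $\mathsf d$, at each point, onto the complement of $\varpi$ and $k$ in the three-dimensional space spanned by $(1,0)$, $(0,1)$, and $\varpi$. We write

$$\mathsf d=\frac{k_1y}{\sqrt{K_r}}\,(1,0)-\frac{\sqrt{K_r}\,y}{K_2}\,k .$$

The second term drops out. The squared distance of $(1,0)$ from the span of $k$ and $\varpi$ is a ratio of Gram determinants. By Eq. (B1), these are

$$\det\mathrm{Gram}[(1,0),k,\varpi]=k_2^2\chi_1\chi_2\Theta,$$

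$$\det\mathrm{Gram}[k,\varpi]=\tfrac53P(b_1+b_2)-H^2=(b_1+b_2)\Theta+b_1b_2(\ell_1-\ell_2)^2 .$$

Multiplying their ratio by $k_1^2y^2/K_r$ and integrating gives Eq. (22).

To prove Eq. (24), put $G=L+\beta C$. The state $\mathsf d-\mathsf d_0$ lies in the closure of the range of $L_0$. Each vector in this range has the form $L_0(s_0+L_0)^{-1}\psi$, with a fixed $s_0>0$ and $\psi=\Pi\psi$. By Eq. (B3), it is the limit of $G(s_0+G)^{-1}\psi$.

The contraction $s(s+G)^{-1}$ maps the latter vector to one of norm at most $2s\|\psi\|/s_0$, which tends to zero. It therefore annihilates $\mathsf d-\mathsf d_0$ in the limit. The same holds for its adjoint, obtained by $L\to-L$. The average in Eq. (24) thus equals $\langle\mathsf d_0,s(s+G)^{-1}\mathsf d_0\rangle+o(1)$, and the first term is at most $W$.

## Appendix D: Weakly mismatched thermal clouds

We measure lengths in units of $\sqrt{T/k_1}$ and frequencies in units of $\omega_c$. To first order in $\eta$, we have $n_2/N_2=(n_1/N_1)[1-\eta(U-\frac32)]$. The flow $\Pi\mathsf u$ is then proportional to $\eta(U-\frac32)\hat{\mathbf y}$. Since $U$ has variance $3/2$,

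$$w\,\omega_s^2/\omega_c^2=\tfrac32\eta^2N_1N_2/N^2+o(\eta^2).\tag{D1}$$

Equation (13) gives $\partial_t^2\mathbf v=-A\mathbf v$. At $\eta=0$, $A$ is the known operator of a single gas [16],

$$A\mathbf v=-\tfrac53\nabla(\nabla\cdot\mathbf v)+\nabla(\mathbf v\cdot\nabla U)+\tfrac23(\nabla\cdot\mathbf v)\nabla U .$$

For small $\eta$, the coefficients of $A$, the flow $\Pi\mathsf u/\eta$, and all their derivatives converge pointwise and are bounded by polynomials uniformly in $\eta$. The weight $\rho$ has a uniform Gaussian bound. All moments of $S$ therefore converge. The limit found below has finite support and is determined by its moments, so $S$ converges weakly.

The constant field $\hat{\mathbf y}$ is an eigenvector of $A$ and is orthogonal to $(U-\frac32)\hat{\mathbf y}$, so we may calculate modulo constants. The fields

$$\mathbf e_1=(x^2+y^2)\hat{\mathbf y},\quad\mathbf e_2=y\,(x,y,0),\quad\mathbf e_3=\lambda^2z^2\hat{\mathbf y},\quad\mathbf e_4=\lambda^2yz\,\hat{\mathbf z}$$

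then form a closed set:

$$A\mathbf e_1=\mathbf e_1+\tfrac{10}3\mathbf e_2+\tfrac43\mathbf e_4,\qquad A\mathbf e_2=\mathbf e_1+4\mathbf e_2+2\mathbf e_4,$$

$$A\mathbf e_3=\mathbf e_3+2\mathbf e_4,\qquad A\mathbf e_4=\lambda^2\big(\tfrac23\mathbf e_2+\mathbf e_3+\tfrac83\mathbf e_4\big).$$

We solve $(\xi-A)\sum_jX_j\mathbf e_j=\frac12(\mathbf e_1+\mathbf e_3)$. With $\Delta=\xi^2-5\xi+\frac23$, and $\mathcal P$ the denominator in Eq. (26), the solution is

$$X_1=\frac{\frac12(\xi-4)+\frac23\lambda^2X_4}{\Delta},\quad X_2=\frac{\frac53+\frac23\lambda^2(\xi-1)X_4}{\Delta},\quad X_3=\frac{\frac12+\lambda^2X_4}{\xi-1},\quad X_4=\frac{5(\xi-3)}{3\mathcal P}.$$

The Gaussian overlaps of the $\mathbf e_j$ with $(U-\frac32)\hat{\mathbf y}$ are $2,1,1,0$. The required function is thus $\frac23(2X_1+X_2+X_3)$, which simplifies to Eq. (26). Equations (21) and (D1) then give the line amplitudes.

For Eq. (25) we expand Eq. (22). Introduce the probability densities $\pi_i=y^2b_i/K_i$ and $\bar\pi=(K_1\pi_1+K_2\pi_2)/K$. Without its last term, Eq. (22) equals

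$$\int\frac{\pi_1\pi_2}{\bar\pi}=1-\frac{K_1K_2}{K^2}\int\frac{(\pi_1-\pi_2)^2}{\bar\pi}.$$

Under $\pi_1$ the variance of $U$ is $5/2$, so the deficit is $\frac52\eta^2N_1N_2/N^2$ to leading order. The last term, with $\ell_i=T/k_i$ and $\Theta=\frac23(n_1+n_2)T$, adds $\frac32\eta^2N_1N_2/N^2$. The sum is Eq. (25).

## Appendix E: Thermal and degenerate limits

*Thermal regime.* The profiles are Gaussian, with $\chi_i=n_i/T$ and $\zeta=(M_2/M_1)(1+\eta)^{3/2}$. For $\eta>0$ and $\zeta<1$, a geometric expansion of Eq. (14) gives

$$1-w=\frac M{M_1}\sum_{j\ge0}(-\zeta)^j\Big(1+\frac{j\eta}{1+\eta}\Big)^{-3/2}.$$

With $\tau=k_2U/T$ and $X=n_2/n_1=(N_2/N_1)(1+\eta)^{3/2}e^{-\eta\tau/(1+\eta)}$, Eq. (22) becomes

$$W=\frac K{K_1}\,\frac4{3\sqrt\pi}\int_0^\infty\frac{\tau^{3/2}e^{-\tau}\,d\tau}{1+(1+\eta)^2X+\frac32\eta^2X/(1+X)}.$$

Integrating Eq. (19) over time gives

$$\beta t_{\rm fast}\ge\frac{\big(\int\rho_1\rho_2\big)\big(\int\rho_1\rho_2/\rho^2\big)}{(1-w)M_r^2}.$$

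Let $\mathcal V(k)=\int d^3r\,e^{-kU/T}\propto k^{-3/2}$. The two integrals are $M_1M_2\mathcal V(k_1+k_2)/[\mathcal V(k_1)\mathcal V(k_2)]$ and $-\mathcal V(k_2-k_1)\,\mathrm{Li}_{1/2}(-\zeta)$. Their product gives Eq. (20).

*Degenerate regime.* At a point inside both clouds, the Sommerfeld expansion gives

$$\ell_1-\ell_2=\tfrac13(R_1^2-R_2^2)+O(T^2),\qquad\Theta=\tfrac{4\pi^2}{27}T^2(\chi_1+\chi_2)[1+o(1)].\tag{E1}$$

We also use two estimates that hold uniformly in space:

$$\ell_i=\tfrac23\max(\tfrac12R_i^2-U,0)+O(T),\qquad\Theta\le{\rm const}\times T^2(\chi_1+\chi_2).$$

Both follow from the limiting forms of the Fermi integrals at large positive and large negative argument.

Suppose first that $R_1\ne R_2$ are fixed, and split the integral in Eq. (22) at $U=(R_1^2+R_2^2)/4$. Outside this surface the integrand is at most $y^2b_<$, whose integral is exponentially small. Inside it, $|\ell_1-\ell_2|$ is bounded away from zero, so the integrand divided by $T^2$ is bounded. This ratio tends to $\frac{4\pi^2}3y^2(\chi_1+\chi_2)/(R_1^2-R_2^2)^2$ in the overlap region, and to zero elsewhere. Dominated convergence gives $W=(T/T_*)^2[1+o(1)]$.

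Suppose next that $R_1^2-R_2^2\propto T$, which includes equal radii. Then $\chi_i\to(N_i/k_i)\,\bar\chi(\mathbf r)$, with a common profile normalized by $\int y^2\bar\chi=1$. By Eq. (E1), the bracket in Eq. (22) tends to $(1+T_*^2/T^2)/(K_r\bar\chi)$. The integrand is bounded by $y^2b_1$, which converges pointwise and has the convergent integral $K_1$. We may therefore pass to the limit, and we obtain Eq. (27).

Equation (28) follows from $\chi_i\propto(R_i^2-2U)^{1/2}$ and $\int y^2\chi_i=N_i/k_i$. Equation (29) follows from $E_{F,i}\propto\omega_iN_i^{1/3}$.
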